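\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{(\delta, \sigma)}

\title[Discretized sum-product for large sets: a short proof]{A short proof of the discretized sum-product estimate for large sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a Katz--Tao $\D$-set $A\subset[1,2]$ with $|A|=\delta^{1-\sigma}$ and $1/2<\sigma<1$ satisfies
$$
|A+A|+|AA|\gtrapprox \delta^{-c}|A|, \qquad c=\frac{(1-\sigma)(2\sigma-1)}{2}.
$$
This contains the theorem of Chen, in which the denominator is $6\sigma+4$. The only tools are Fubini's theorem and one application of the Cauchy--Schwarz inequality.
\end{abstract}

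\maketitle

\section{Introduction}

A Borel subring of the reals has Hausdorff dimension zero or one. This answer to a question of Erd\H{o}s and Volkmann \cite{EV} is due to Edgar and Miller \cite{EM} and to Bourgain \cite{Bourgain2003}. Bourgain's route was a quantitative statement proposed by Katz and Tao \cite{KT}, now called the discretized sum-product theorem. It has since become a basic tool in the study of projections and Furstenberg sets. See \cite{Bourgain2010} for the connection with projections, and O'Regan, Shmerkin, and Wang \cite{OSW} for a recent simplified treatment.

We follow the conventions of \cite{KT, Chen}. Given small parameters $\varepsilon,\delta>0$, both $X\lessapprox Y$ and $Y\gtrapprox X$ mean that $X\le C_\varepsilon\delta^{-C\varepsilon}Y$, and $X\approx Y$ means $X\lessapprox Y\lessapprox X$. In particular $\log(1/\delta)\lessapprox 1$. Lebesgue measure, on the line or in the plane, is written $|\cdot|$. A \emph{$\D$-set} is a bounded union $A\subset\R$ of intervals of length $\approx\delta$ such that
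\begin{equation}
\label{eq:KT}
|A\cap B(x,r)|\lessapprox \delta(r/\delta)^{\sigma} \qquad (x\in\R,\ \delta\le r<1).
\end{equation}
Its sum set and product set are
$$
A+A=\{a+b: a,b\in A\}, \qquad AA=\{ab: a,b\in A\}.
$$

For $0<\sigma<1$, Bourgain's theorem provides $c=c(\sigma)>0$ such that
$$
|A+A|+|AA|\gtrapprox \delta^{-c}|A|
$$
whenever $A\subset[1,2]$ is a $\D$-set of measure $\delta^{1-\sigma}$. Guth, Katz, and Zahl \cite{GKZ} made the exponent explicit, allowing any $c<\frac{\sigma(1-\sigma)}{4(7+3\sigma)}$. For $\sigma>1/2$, Chen \cite{Chen} obtained
\begin{equation}
\label{eq:Chen}
c=\frac{(1-\sigma)(2\sigma-1)}{6\sigma+4}
\end{equation}
from dyadic pigeonholing, the Ruzsa triangle inequality, and a bilinear Fourier estimate of Bourgain.

Later proofs in this range insert an incidence theorem for balls and tubes into the argument of Elekes \cite{Elekes}. In this way D\k{a}browski, Orponen, and Villa \cite{DOV} reached every $c<(1-\sigma)(2\sigma-1)/2$. Their incidence theorem rests on $L^p$ bounds for projections, proved by complex interpolation. Fu and Ren \cite{FR} reached every $c<\min\{\sigma-1/2,(1-\sigma)/2\}$, using the Fourier-analytic high-low method of Guth, Solomon, and Wang \cite{GSW} and induction on scales. For further progress, which depends on deep results about Furstenberg sets, see \cite{OS, RW}.

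We prove the following directly from the definition.

\begin{theorem}
\label{thm:main}
Suppose that $1/2<\sigma<1$ and that $A\subset[1,2]$ is a $\D$-set with $|A|=\delta^{1-\sigma}$. Then
$$
|A+A|+|AA|\gtrapprox \delta^{-\frac{(1-\sigma)(2\sigma-1)}{2}}|A|.
$$
\end{theorem}

Since $2<6\sigma+4$, Theorem \ref{thm:main} implies Chen's theorem, with the exponent \eqref{eq:Chen}, for every $\sigma\in(1/2,1)$. Our exponent is that of \cite{DOV} and is smaller than that of \cite{FR}, so the contribution here is the proof. It needs no Fourier transform, sum set inequality, incidence theorem, or decomposition into scales, and it uses \eqref{eq:KT} at the single radius $r=|A|^2$.

The idea is to count the lines $y=x/a+b$, with $a,b\in A$, through each point of the plane. This count is large on $AA\times(A+A)$. If that set is small, then the count is much lower on some short vertical translate of it. However, a short translation changes the count very little in $L^2$.

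The configuration of lines is due to Elekes \cite{Elekes}, and Garaev \cite{Garaev} used the same equation for large subsets of prime fields. The $L^2$ step rests on the near orthogonality of mean-zero functions carried by crossing strips. That principle goes back to Roth \cite{Roth}, and Cohen, Pohoata, and Zakharov \cite[Sections 2 and 3]{CPZ} used it to prove a high-low inequality in physical space. These authors compare a family of strips with a thickening of it. We compare it with a translate, and for our family this reduces the orthogonality to the identity \eqref{eq:telescope} below.

\section{Preliminaries}

A set and its indicator function are denoted by the same letter. A $\D$-set is a finite union of intervals, and hence so are its sum set and product set. Every integrand below is bounded, Borel, and of bounded support in the region of integration, so Fubini's theorem always applies.

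All the cancellation that we need comes from the next observation.

\begin{lemma}
\label{lem:cancel}
Let $t\ge 0$ and $m>0$. Let $A\subset\R$ be a finite union of bounded intervals such that $|A\cap I|\le m$ for every interval $I$ of length $t$. Put $g(u)=A(u)-A(u+t)$. Then for all $u,\theta\in\R$,
$$
\left|\int_1^4 g(u+\theta x)\,dx\right|\le \frac{4m}{m+|\theta|}.
$$
\end{lemma}

\begin{proof}
Call the left side $S$. Since $|g|\le 1$, we have $S\le 3$. For $p\le q$,
\begin{equation}
\label{eq:telescope}
\int_p^q g(v)\,dv=|A\cap[p,p+t]|-|A\cap[q,q+t]|,
\end{equation}
and the right side lies in $[-m,m]$. The substitution $v=u+\theta x$ therefore gives $|\theta|S\le m$, which also holds when $\theta=0$. Thus $(m+|\theta|)S\le 4m$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $A\subset[1,2]$ be a finite union of intervals with $|A|>0$, and let $m>0$ satisfy
\begin{equation}
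\label{eq:m}
|A\cap I|\le m \quad\text{for every interval $I$ of length $|A|^2$}.
\end{equation}
Put $P=AA\times(A+A)\subset[1,4]\times\R$, and define
$$
f(x,y)=\int_A A(y-x/a)\,da, \qquad f_t(x,y)=f(x,y+t).
$$
We first compare the integrals of $f$ and $f_t$ over $P$.

\begin{lemma}
\label{lem:count}
There exists $t\in[0,|A|^2]$ such that
$$
\int_P (f-f_t)\ge |A|^3-\frac{m|P|}{|A|}.
$$
\end{lemma}

\begin{proof}
If $a\in A$ and $x\in aA$, then $x\in AA$ and $x/a+A\subset A+A$. Hence
$$
\int_P f\ge \int_A\int_{aA}\int_{x/a+A}dy\,dx\,da=\int_A a|A|^2\,da\ge |A|^3.
$$
On the other hand, \eqref{eq:m} gives, at every point $(x,y)$,
$$
\int_0^{|A|^2}f_t(x,y)\,dt=\int_A\int_0^{|A|^2}A(y-x/a+t)\,dt\,da\le m|A|.
$$
So the average of $\int_P f_t$ over $t\in[0,|A|^2]$ is at most $m|P|/|A|$. Choose $t$ for which $\int_P f_t$ does not exceed this average.
\end{proof}

Next we use Lemma \ref{lem:cancel} to show that $f_t$ is close to $f$.

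\begin{lemma}
\label{lem:L2}
For every $t\in[0,|A|^2]$,
$$
\int_{[1,4]\times\R}(f-f_t)^2\le 64\,m|A|^2\log(1+1/m).
$$
\end{lemma}

\begin{proof}
With $g$ as in Lemma \ref{lem:cancel}, we have $(f-f_t)(x,y)=\int_A g(y-x/a)\,da$. After expanding the square and substituting $u=y-x/a$, the integral to be estimated becomes
$$
\int_A\int_A\int_\R g(u)\left(\int_1^4 g\Big(u+\Big(\frac1a-\frac1b\Big)x\Big)\,dx\right)du\,db\,da.
$$
Since $|1/a-1/b|\ge|a-b|/4$, Lemma \ref{lem:cancel} bounds the absolute value of the innermost integral by $16m/(m+|a-b|)$. Also $\int_\R|g|\le 2|A|$. The whole expression is therefore at most
$$
32\,m|A|\int_A\int_A\frac{db\,da}{m+|a-b|}\le 64\,m|A|^2\int_0^1\frac{ds}{m+s},
$$
and the last integral equals $\log(1+1/m)$.
\end{proof}

We can now prove Theorem \ref{thm:main}. Take $t$ from Lemma \ref{lem:count}. Either $m|P|>|A|^4/2$, or $\int_P(f-f_t)\ge|A|^3/2$. In the second case, the Cauchy--Schwarz inequality and Lemma \ref{lem:L2} give
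$$
\frac{|A|^6}{4}\le |P|\int_P(f-f_t)^2\le 64\,m|P||A|^2\log(1+1/m).
$$
In both cases,
\begin{equation}
\label{eq:onescale}
|A+A|\,|AA|=|P|\ge\frac{|A|^4}{256\,m\log(2+1/m)}.
\end{equation}

Finally, let $A$ be as in the theorem. Because $1/2<\sigma<1$, the radius $r=|A|^2=\delta^{2-2\sigma}$ satisfies $\delta\le r<1$. At this radius the right side of \eqref{eq:KT} is $\delta^{1-\sigma}r^\sigma=|A|^{1+2\sigma}$, so \eqref{eq:m} holds with some $m$ satisfying
$$
|A|^{1+2\sigma}\le m\lessapprox |A|^{1+2\sigma}.
$$
Then $m\ge\delta^3$, so $\log(2+1/m)\lessapprox 1$, and \eqref{eq:onescale} yields
$$
\big(|A+A|+|AA|\big)^2\ge|A+A|\,|AA|\gtrapprox |A|^{3-2\sigma}=\delta^{-(1-\sigma)(2\sigma-1)}|A|^2.
$$
Taking square roots completes the proof. \qed

\end{document}
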